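\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\def\l{\lambda}
\def\G{\Gamma}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}

\begin{document}

\title{Stability of thin shells in black string spacetimes\\ beyond cylindrical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear stability of charged fluid shells joining an interior and an exterior black string geometry, allowing for all gravitational and electromagnetic perturbations. For normal matter, we show that a growing mode exists if and only if an explicit energy can be negative. Shells around vacuum can be stable if and only if their charge per unit length exceeds the extremal value. Every black string can be surrounded by stable shells that satisfy the dominant energy condition and have a subluminal speed of sound. For light shells around charged strings the criterion becomes algebraic, and some radially stable shells have an instability of the Gregory--Laflamme type, whose critical wave number we obtain.
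\end{abstract}

\section{Introduction}

Surface layers of matter \cite{israel} are among the simplest self-gravitating sources in general relativity. They model bubbles, matter around black holes, and the boundaries of gravastars \cite{brady,wilt}. Their stability is most often tested with perturbations that keep the symmetry of the background, because the bulk then remains static. Recent examples with charge can be found in \cite{maz,ben}.

Other perturbations can reverse the conclusion. Spherical shells were coupled to gravitational waves in \cite{pani}. Yang, Bonga and Pan \cite{ybp} showed, in the eikonal limit, that a membrane is unstable when its pressure and energy density have the same sign. Pitre, Schneider and Poisson \cite{psp} found numerically a growing mode at each multipole $\ell\ge2$ that they sampled, for a fluid shell between the Minkowski and Schwarzschild geometries. A shell under tension escapes the eikonal argument, but it may still be unstable at finite wavelengths. For an infinitely long object there is also the possibility of a long wavelength instability, like the one found by Gregory and Laflamme \cite{gl}.

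Black strings exist in four dimensions when the cosmological constant $\Lambda=-3\alpha^2$ is negative \cite{lemos,lz}. The static solution of the Einstein--Maxwell equations with mass $m$ and charge $\l$ per unit length is
\be\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\varphi^2+\alpha^2dz^2),\qquad
f=\alpha^2r^2-\frac{4m}{\alpha r}+\frac{4\l^2}{\alpha^2r^2}.
\ee
For $m>0$ it has an event horizon if $|\l|\le\l_e=\sqrt3\,m^{2/3}/2$. Eiroa, Rub\'{\i}n de Celis and Simeone \cite{ers} joined two of these geometries along a shell. They found wide regions of parameter space in which shells of normal matter are stable under radial perturbations, and they left open the effect of perturbations that break the cylindrical symmetry.

Here we address that question for normal matter, with arbitrary wave vector and without neglecting the self-gravity or the electric field of the shell. We first obtain a necessary and sufficient condition for stability. We use the master variables of Moncrief \cite{moncrief,ki} and the idea of an energy principle, familiar in plasma physics \cite{bfkk} and in black hole theory \cite{hw,pw}. The new step is to write the junction conditions as the natural boundary conditions of a variational problem with positive kinetic energy. We then apply the criterion to shells around vacuum and around black strings. We take $c=G=1$.

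\section{Cylindrical shells}

We join a region $r\le a_0$ with parameters $(m_1,\l_1)$ to a region $r\ge a_0$ with parameters $(m_2,\l_2)$ and the same $\alpha$. The interior is either vacuum, $m_1=\l_1=0$, or a black string whose horizon lies inside the shell. Square brackets denote the exterior value minus the interior one. We set $\alpha=1$, and we rescale $r$ by $1/a_0$ and $(t,\varphi,z)$ by $a_0$, so that the shell is at $r=1$. On each side,
\be
f=r^2-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad b\equiv rf'-2f=\frac{6M}{r}-\frac{4Q^2}{r^2},
\ee
with $M=2m/a_0^3$ and $Q=2\l/a_0^2$. At the shell we define
\be
s=\sqrt{f},\qquad \kappa=\frac{f'}{2s}=s+\frac{b}{2s}.
\ee
Its proper time is $\tau=s_it_i$, $i=1,2$. The Lanczos equations and Gauss's law give the energy density $\s$, the pressure $p$ and the charge density $q$:
\be\label{back}
4\pi\s=-[s],\qquad 8\pi p=[s+\kappa],\qquad 4\pi q=[Q],\qquad h\equiv16\pi(\s+p)=[b/s].
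\ee
The jump of the identity $2\kappa s+s^2=3-Q^2$ is the balance of normal forces,
\be\label{force}
8\pi(\s\bar\kappa-2p\bar s)=[Q^2],
\ee
where a bar denotes the mean of the two sides.

The shell is a perfect fluid with a fixed charge per particle. As in \cite{ers}, its perturbations obey $\delta p=\eta\,\delta\s$, so $\eta$ is the squared speed of sound. By normal matter we mean
\be\label{normal}
\s>0,\qquad \s+p>0,
\ee
which we assume from now on. It follows that $b\ge0$ in both regions, outside any horizon. Indeed, for an interior black string $r^2b$ is increasing and $b=rf'\ge0$ at the horizon. Then $h>0$ gives $b_2>0$ at the shell, hence $M_2>0$ and $b_2>0$ for all $r\ge1$. Since $(f/r^2)'=b/r^3$, the exterior has no horizons.

The radial motion obeys $4\pi a\s(a)=-[\sqrt{f+(da/d\tau)^2}\,]$, with $d\s/da=-2(\s+p)/a$. Writing it as $(da/d\tau)^2+V(a)=0$ and expanding about $a=1$, we have
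\be\label{radial}
\frac12\left[\frac1s\right]V''=h\left(\eta-\frac12\right)+\left[\frac{2Q^2}{s}-\frac{b^2}{4s^3}\right].
\ee
The stability condition of \cite{ers} is $V''>0$.

\section{Stability analysis}

The surfaces of constant $t$ and $r$ are flat. A Fourier mode therefore depends on its wave vector only through the modulus $k$, which takes every non-negative value because the string is infinite. We use local Cartesian coordinates $(x,y)$ on these surfaces, with $x$ along the wave vector. Perturbations are polar or axial according to whether they are even or odd under $y\to-y$.

At infinity we keep the conformal metric fixed and require the tangential electric field to vanish. A growing mode is a solution proportional to $e^{\G\tau}$, with $\mathrm{Re}\,\G>0$, which is regular on the future horizon of the interior. For vacuum this is the Poincar\'e horizon $r=0$. The fields defined below then decay exponentially as $r_*=\int dr/f\to-\infty$. We call a shell stable if it has no growing mode. We begin with polar modes with $k>0$.

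\subsection{Bulk perturbations}

On each side we adopt the Regge--Wheeler gauge \cite{rw}. With $S=\cos kx$, and functions $A,C,\psi,e$ of $t$ and $r$,
\begin{align}
ds^2&=-f(1-2AS)dt^2+2CS\,dt\,dr+(1+2AS)\frac{dr^2}{f}+r^2(1+2\psi S)(dx^2+dy^2),\nonumber\\
*F&=d\left(Qx-eS_{,x}/k^2\right)\wedge dy .
\end{align}
The traceless $xy$ part of the Einstein equations has been used to relate $g_{tt}$ to $g_{rr}$. We introduce
\be
H=r\psi'-A,\qquad D=k^2+b>0,\qquad G=(rD)'=k^2+\frac{4Q^2}{r^2},
\ee
and the master variables
\be
\Phi=r\psi-\frac{2rfH}{D},\qquad Z=e-\frac{2Q\Phi}{r}.
\ee
With a dot denoting $\partial_t$, the $tt$, $tr$, $rx$ and $rr$ Einstein equations and the Maxwell equation read
\begin{align}
&(D\Phi)'=k^2H+\frac{2Qe}{r^2},\qquad fC=2r\dot\psi-\frac{2D\dot\Phi}{k^2},\label{e1}\\
&(fA)'-f\psi'-\frac{\dot C}{2}=-\frac{2Qfe'}{k^2r^2},\label{e2}\\
&k^2(A-\psi)-\frac{2r^2\ddot\psi}{f}+(rf'+2f)H-rf'A-2rfA'+2r\dot C=-\frac{2Q}{r^2}(e-2Q\psi),\label{e3}\\
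&-\frac{\ddot e}{f}+(fe')'=\frac{k^2}{r^2}(e-2Q\psi).\label{e4}
\end{align}
The $tx$ equation follows from (\ref{e1}). Eliminating $A'$ and $C$ from (\ref{e3}), we obtain
\be\label{alg}
DA=\frac{2rD\ddot\Phi}{k^2f}-rf'H+G\psi-\frac{4Qfe'}{k^2r}-\frac{2Qe}{r^2}.
\ee
In terms of
\be
Y=k^2\Phi-\frac{2QZ}{r},\qquad P=\Phi'-\frac{b\Phi}{rD}-\frac{2QZ}{r^2D},\qquad R=Z'-\frac{2QY}{r^2D},
\ee
the first of Eqs.~(\ref{e1}) gives
\be\label{rec}
H=\frac{DP}{k^2},\qquad \psi=\frac{\Phi}{r}+\frac{2fP}{k^2},\qquad e'=R+\frac{2QP}{r}.
\ee
Then (\ref{alg}) and (\ref{e4}) become
\begin{align}
\frac{\ddot\Phi}{f}&=(fP)'+\frac{bfP}{rD}+\frac{2QfR-k^2Y}{r^2D},\nonumber\\
\frac{\ddot Z}{f}&=(fR)'+\frac{2Q}{r^2D}\left(k^2fP-\frac{2QfR-k^2Y}{r}\right)-\frac{k^2Z}{r^2}.\label{master}
\end{align}
These are the planar Moncrief equations \cite{moncrief,ki}. They follow from the Lagrangian density $(\dot\Phi^2+\dot Z^2/k^2)/f-U$, where
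\be\label{U}
U=fP^2+\frac{fR^2}{k^2}+\frac{Y^2}{r^2D}+\frac{Z^2}{r^2}\ge0 .
\ee
Conversely, any solution of (\ref{master}) yields a solution of all the field equations through (\ref{rec}) and (\ref{e1}). The only equations left to check are (\ref{e2}) and the angular trace. The $x$ Bianchi identity expresses the error in the second in terms of the error in the first, and the $r$ identity then states that $D$ times the error in (\ref{e2}) is zero.

Our conditions at infinity are $\psi\to0$ and $fe'\to0$. By (\ref{rec}) they amount to $fP\to0$ and $fR\to0$, the natural boundary conditions for $U$. For $Q=0$ the first one is the Robin condition of \cite{mp}.

\subsection{Junction conditions}

The two coordinate systems need not agree at the shell, and we match only the fields induced on it. Seen from side $i$, the shell lies at $r=1+s_i\chi_iS$. The induced metric and the tangential electric field are
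\be
-(1+2\N S)d\tau^2+(1+2\Psi S)(dx^2+dy^2),\qquad E_x=\T S_{,x},
\ee
where, at $r=1$,
\be\label{ind}
\Psi=\psi+s\chi,\qquad \N=\kappa\chi-A,\qquad \T=\frac{se'}{k^2}+Q\chi .
\ee
For $k>0$ this form of the metric fixes the intrinsic coordinates. Hence $\Psi$ and $\N$ are continuous, as is $\T$. We also define on each side
\be\label{X}
X=\frac{\Psi-\Phi}{s},\qquad \Pi=DX,\qquad \Z=e-2Q\Psi=Z-2QsX .
\ee
The perturbation of the normal electric field is $\Z S$, and those of the extrinsic curvature are
\begin{gather}
\delta K^y{}_y=\left(sH+\frac{b\chi}{2}\right)S,\qquad \delta K^x{}_x=\delta K^y{}_y+k^2\chi S,\nonumber\\
\delta K_{\tau x}=-\frac{\G}{k^2}\left(\Pi-\frac{b\Psi}{s}\right)S_{,x}.
\end{gather}
In particular, $\delta(K^x{}_x+K^y{}_y)=\Pi S$.

Let $2\nu S$ be the relative perturbation of the particle density. Then $\delta\s=2(\s+p)\nu S$, and particle conservation gives the displacement of the fluid along $x$ as $2(\nu+\Psi)S_{,x}/k^2$. The $\tau\tau$ and $\tau x$ Lanczos equations give one and the same condition. Together with the continuity of $\Psi$ and Gauss's law, we have the constraints
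\be\label{con}
[\Psi]=0,\qquad [\Pi]=-h\nu,\qquad [\Z]=2[Q]\nu .
\ee
The isotropy of the stress, the continuity of $\N$ and $\T$, and the Euler equation of the fluid give
\be\label{dyn}
[\chi]=[\N]=[\T]=0,\qquad h\left(\frac{2\G^2}{k^2}(\nu+\Psi)+2\eta\nu+\N\right)=4[Q]\T .
\ee
The Lanczos equation for the pressure adds nothing. By the Codazzi identity, the stress defined by the jump of $K_{ij}$ obeys the same conservation law as that of the fluid. A mismatch in the pressure alone would thus have zero gradient, and must vanish for $k>0$.

\subsection{Energy criterion}

We call a configuration any set of functions $\Phi_i,Z_i$ in the Sobolev space $H^1(dr_*)$ and numbers $X_i,\nu$ that satisfy (\ref{con}), with $\Psi,\Pi,\Z$ given by (\ref{X}). The four numbers $\Psi,\Pi_1,\Z_1,\nu$ can be chosen freely, and they determine all the values at the shell. We define
\begin{align}
\K&=\sum_{i=1,2}s_i\int\left(\Phi_i^2+\frac{Z_i^2}{k^2}\right)\frac{dr}{f_i}+\frac{h\nu^2-[s\Pi^2/D]}{k^2},\label{K}\\
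\W&=\sum_{i=1,2}\frac1{s_i}\int U_i\,dr+[\B]+h\eta\nu^2,\qquad \B=XY+\frac12(sG-\kappa D)X^2 .\label{W}
\end{align}
The integrals extend from the horizon to the shell and from the shell to infinity.

The form $\K$ is positive definite. Since $\Pi_2=\Pi_1-h\nu$, the Cauchy--Schwarz inequality gives
\be
\Pi_2^2\le\left(\frac{D_1}{s_1}+h\right)\left(\frac{s_1\Pi_1^2}{D_1}+h\nu^2\right),
\ee
while $D_2/s_2-D_1/s_1-h=k^2[1/s]>0$ by (\ref{back}) and (\ref{normal}).

Now take a configuration which solves (\ref{master}) with time dependence $e^{\G\tau}$ and satisfies the conditions at infinity. Define $\chi,\N,\T$ on each side by (\ref{ind}). At the shell, Eqs.~(\ref{rec}) and (\ref{alg}) become
\begin{gather}
fP=\frac{k^2s}{2}(X-\chi),\qquad fR=k^2s(\T-QX),\nonumber\\
D\left(\N+\frac{2\G^2\Phi}{k^2}\right)=k^2s\chi+4Qs\T-Y-(sG-\kappa D)X .
\end{gather}
Mark a second, arbitrary configuration with tildes, and let $\B(\cdot,\tilde\cdot)$ be the symmetric bilinear form of $\B$. The last three relations imply
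\be
\frac{f}{s}\left(P\tilde\Phi+\frac{R\tilde Z}{k^2}\right)-\B(\cdot,\tilde\cdot)=\T\tilde\Z+\frac{\tilde\Pi}{2}\left(\N+\frac{2\G^2\Phi}{k^2}\right)-\frac{k^2}{2}\chi\tilde\Psi .
\ee
Integrating the bulk terms by parts, we then find
\be\label{weak}
(\W+\G^2\K)(\cdot,\tilde\cdot)=\frac{k^2}{2}[\chi]\tilde\Psi-[\T\tilde\Z]-\frac12\left[\left(\N+\frac{2\G^2\Psi}{k^2}\right)\tilde\Pi\right]+h\left(\eta+\frac{\G^2}{k^2}\right)\nu\tilde\nu .
\ee
By (\ref{con}), this vanishes for all $\tilde\Psi,\tilde\Pi_1,\tilde\Z_1,\tilde\nu$ exactly when the four conditions (\ref{dyn}) hold. So the modes are the stationary points of $\W+\G^2\K$.

For a growing mode, we take the second configuration to be the complex conjugate of the first. This gives $\G^2=-\W/\K$, so $\G$ is real and $\W<0$.

For the converse, note that the coefficients of $fU$, written in terms of $r_*$, are bounded. The remaining terms of $\W$ involve only values at the shell. By the one-dimensional trace inequality, $\W$ is a closed form, bounded below, in the Hilbert space with squared norm $\K$. It is non-negative on the subspace of codimension four where the values at the shell vanish. By the min--max principle \cite{rs}, the negative spectrum of the associated operator consists of at most four eigenvalues, and there is at least one if $\W$ takes a negative value. The eigenvector is a growing mode. We conclude that
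\begin{quote}
\emph{a shell of normal matter has a growing polar mode with wave number $k>0$ if and only if $\W<0$ for some configuration. All such modes grow without oscillating, and the largest rate is given by $\G^2=-\inf\W/\K$.}
\end{quote}
For given values of $\phi=(\Phi,Z/k)$ at the shell, the infimum of $\int U_i\,dr$ is a quadratic form $\phi_i^TL_i\phi_i$. The criterion thus concerns the sign of a $4\times4$ matrix in the variables $\Psi,\Pi_1,\Z_1,\nu$. Since $\W$ increases with $\eta$, the stable values of $\eta$ form a half line, which may be empty.

\subsection{Axial and homogeneous perturbations}

An axial perturbation replaces $dy$ by $dy+B_\mu dx^\mu$ in the metric, with $\mu=t,r,x$, and adds a component $A_y=\Xi$ to the electromagnetic potential. The $y$ momentum per particle is conserved, so a growing mode has $(\s+p)u_y+q\,\Xi=0$, where $u_\mu$ is the fluid velocity. With $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, the field equations, shell included, are then
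\be
\nabla_\nu\left(r^2B^{\mu\nu}+4\Xi F^{\mu\nu}\right)=0,\qquad
\nabla_\nu\left(\frac{\nabla^\nu\Xi}{r^2}\right)=\frac12F^{\mu\nu}B_{\mu\nu}+\frac{4\pi q^2}{\s+p}\,\Xi\,\delta_\Sigma ,
\ee
where $\delta_\Sigma$ is the delta function in proper distance from the shell. We multiply them by $B_{\tau\mu}$ and $-4\partial_\tau\Xi$, add, and integrate. The coupling terms cancel, and there is no flux through infinity. Hence the average over $x$ of
\be
\sum_i\frac1{s_i}\int\left(r^4B_{tr}^2+\frac{r^2B_{tx}^2}{f}+r^2fB_{rx}^2+\frac{4\dot\Xi^2}{f}+4f\Xi'^2+\frac{4\Xi_{,x}^2}{r^2}\right)dr+\frac{16\pi q^2}{\s+p}\,\Xi^2\Big|_{r=1}
\ee
is conserved for the real part of the mode. It is positive, so there are no growing axial modes.

This argument also holds for $k=0$. Homogeneous vector and tensor perturbations are sums of axial ones for suitable choices of the axes. By Birkhoff's theorem, a growing homogeneous scalar mode is a radial motion of the shell, and it exists only if $V''<0$.

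The radial condition is itself contained in the energy criterion. Take $\Psi=1$ and $\Phi_1=\Phi_2=Z_1=0$. The constraints give $\nu=-1+O(k^2)$ and $Z_2(1)=O(k^2)$. With a fixed compactly supported profile for $Z_2$, the bulk energy is $O(k^2)$, and $\W$ tends to the right-hand side of (\ref{radial}) as $k\to0$. Therefore, \emph{the shell is stable if and only if $\W\ge0$ for all $k>0$.}

\subsection{Estimates for the exterior}\label{ext}

We will need bounds on $L=L_2$, and we omit the label 2 here. Let $\rho_-\le0<\rho_+$ be the eigenvalues of the constant matrix
\be\label{rho}
\frac1{k^2}\begin{pmatrix}6M&2Qk\\2Qk&0\end{pmatrix}.
\ee
They satisfy $(1+\rho_+)(1+\rho_-)=D(1)/k^2$, so $\rho_->-1$. Set $\zeta=1/r$, $\xi=\rho\zeta$ and $\hat f=f/r^2$, and note that $\hat f\ge s^2$. The energy (\ref{U}) is diagonal in the eigenbasis of (\ref{rho}), and each component of $\phi$ contributes
\be
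\int_0^1\left\{\hat f\left(\phi_{,\zeta}+\frac{\rho\phi}{1+\xi}\right)^2+\frac{k^2\phi^2}{1+\xi}\right\}d\zeta .
\ee
The eigenvalues of $L$ are therefore the values at $\zeta=1$ of the solutions of
\be\label{ric}
L_{,\zeta}=\frac{k^2+2\rho L}{1+\xi}-\frac{L^2}{\hat f},\qquad L(0)=0 .
\ee
Without the last term the solution would be $L_0=k^2\zeta(1+\xi/2)$. Writing $1/L=1/L_0+\Delta$, we have $\Delta\ge0$, $\Delta=\zeta/3+O(\zeta^2)$, and
\be\label{delta}
\Delta_{,\zeta}=\frac1{\hat f}-\left(2-\frac{2\xi}{(1+\xi)(2+\xi)}\right)\frac{\Delta}{\zeta}-\frac{k^2\Delta^2}{1+\xi}.
\ee
In the original basis, at the shell,
\be\label{L0}
L^{-1}=L_0^{-1}+\Delta,\qquad L_0=\begin{pmatrix}k^2+3M&Qk\\Qk&k^2\end{pmatrix},\qquad \det L_0=k^2N,
\ee
with $N=k^2+Q^2+b/2$.

Both $\zeta/s^2$ and $\zeta(1+\xi)/s^2$ are supersolutions of (\ref{delta}). At the shell we thus have $\Delta_+\le1/s^2$ and $\Delta_-\le(1+\rho_-)/s^2$. The weight of $\Delta_+$ in $\Delta_{22}$ is $-\rho_-/(\rho_+-\rho_-)\le1/\rho_+$. Using $\rho_+\ge6M/k^2$, we obtain
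\be\label{rough}
0\le\Delta\le\frac1{s^2},\qquad \Delta_{22}\le\frac{D}{3Ms^2}.
\ee

For sharper bounds we define $n_\pm=k/\sqrt{1+\rho_\pm}$. In the $+$ channel, (\ref{delta}) implies
\be\label{plus}
\Delta_{,\zeta}\le\frac1{\hat f}-\frac{3\Delta}{2\zeta}-n_+^2\Delta^2 .
\ee
In the $-$ channel, the function $\Delta(1+\rho_-)/(1+\xi)$ obeys the same inequality with $3/2$ replaced by $2$ and $n_+$ by $n_-$. Comparison with constants gives, at the shell,
\be\label{sharp}
\Delta_+\le\frac1{sn_+},\qquad \Delta_-\le\frac1{s(n_-+s)} .
\ee

\section{Application to charged shells}

We first rule out two classes of shells, using trial functions that vanish at distances larger than $1/k$ from the shell, with $k$ large. For $\Psi=\nu=\Z_i=0$ and $\Pi_i=k^2$, we have $\B=-k^2(s+\kappa)/2+O(1)$ and a bulk energy $O(k)$. Hence
\be
\W=-4\pi pk^2+O(k),\qquad \K=4\pi\s+O(1/k).
\ee
Every shell with $p>0$ is then unstable, whatever $\eta$ is, with $\G^2\ge pk^2/\s-O(k)$. This is the warping instability of \cite{ybp}, obtained here as a bound on the exact spectrum. By (\ref{force}), it affects all shells with $|\l_2|\le|\l_1|$, and in particular all uncharged ones.

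For $\nu=1$ and $\Psi=\Pi_1=\Z_1=0$, we have instead $\W=h\eta+O(1/k)$. So the radially stable regions with $\eta<0$ found in \cite{ers} contain no stable shell of normal matter. In what follows we take $\eta>0$.

\subsection{Shells around vacuum (bubbles)}\label{bub}

We use the variables of \cite{ers}, $u=a_0/m_2^{1/3}$ and $v=\l_2/\l_e$, with $\l_e$ the extremal charge for the mass $m_2$. Background quantities without a label refer to the exterior, at the shell:
\be
s^2=1-\frac4{u^3}+\frac{3v^2}{u^4},\qquad b=\frac{12(u-v^2)}{u^4},\qquad 4\pi p=\frac{1-u^{-3}}{s}-1 .
\ee
For $u>1$, the pressure has the sign of $1+2u^3-3v^2u^2$. If $|v|\le1$, a shell outside the horizon of the exterior metric has $u>1$. Since $1+2u^3-3u^2=(u-1)^2(2u+1)$, its pressure is positive and it is unstable.

Now fix $|v|>1$. We will show that shells of normal matter with $u$ close to $v^2$ are stable. For later use we allow a neutral black string inside, with $m_1/m_2$ small. In the limit $(u,m_1/m_2)\to(v^2,0)$,
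\be\label{limit}
b_1,\,b,\,h\to0,\qquad s_1\to1,\qquad s^2\to1-v^{-6},\qquad Q^2\to3(1-s^2).
\ee

We discard the non-negative integral of $U_1$. For $Q_1=0$,
\be
-\B_1\ge s_1\left(k^2+\frac{b_1}2\right)X_1^2-k^2X_1\Psi .
\ee
With $\Psi=\Phi_2+sX_2$, the terms of $\W$ linear in $\phi_2$ are $J\cdot\phi_2$, where $J=(k^2[X],-2QkX_2)$. Minimizing over $\phi_2$ without any constraint gives $-sJ^TL^{-1}J/4$. Using (\ref{L0}), we arrive at
\be\label{low}
\W\ge s_1\left(k^2+\frac{b_1}2\right)X_1^2+\frac\eta h[\Pi]^2-\frac{s(k^2X_1+\Pi_2)^2}{4N}-\frac{b\,\Pi_2^2}{4sD}-\frac s4J^T\Delta J .
\ee
Below, $c$ denotes positive constants that are independent of $k$ and uniform near the limit (\ref{limit}).

We first consider long wavelengths. We have $k^2|X_i|\le|\Pi_i|$, $N\ge Q^2$ and $b\le D$. By (\ref{rough}), $J_2^2\Delta_{22}\le2\Pi_2^2/s^2$. The last three terms of (\ref{low}) are thus bounded in modulus by $c(\Pi_1^2+[\Pi]^2)$, and
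\be
\W\ge\left(\frac{s_1}{2(k^2+b_1)}-c\right)\Pi_1^2+\left(\frac\eta h-c\right)[\Pi]^2 .
\ee
So there is a $k_0>0$ such that $\W\ge0$ for $k\le k_0$, once $b_1$ and $h$ are small enough.

For $k\ge k_0$ we substitute $[X]=([\Pi]-[b]X_2)/D_1$ in (\ref{low}), and obtain
\be\label{high}
\W\ge\big(\mathcal F(k)-o(1)\big)k^2X_2^2-ck\,\big|X_2[\Pi]\big|+\left(\frac\eta h-c\right)[\Pi]^2 .
\ee
Here
\be
\mathcal F(k)=1-\frac{sk^2}{k^2+Q^2}-sQ^2\Delta_{22}
\ee
is evaluated on the limiting background (\ref{limit}). The error $o(1)$ is uniform in $k\ge k_0$, because $\Delta$ is continuous in the parameters and, by (\ref{sharp}), tends to zero uniformly as $k\to\infty$. Also $\mathcal F(\infty)=1-s>0$. If $\mathcal F(k)>0$ for all $k>0$, its infimum over $k\ge k_0$ is positive, and then (\ref{high}) is non-negative for small $h$.

It remains to prove that $\mathcal F>0$. We may take $Q>0$. On the limiting background, with $n=\sqrt{k^2+Q^2}$,
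\begin{gather}
n_\pm=n\mp Q,\qquad \Delta_{22}=\frac{n_+\Delta_++n_-\Delta_-}{2n},\nonumber\\
\hat f=s^2+\frac{Q^2}{3}(1-\zeta)^2(1+2\zeta+3\zeta^2).
\end{gather}
We improve the bound on $\Delta_+$ by comparing it with $1/g$, where $g=g_1+g_2$ and
\be
g_1=sg_0+\frac34s^2(1-\zeta),\qquad g_2=Q^2(1-\zeta),\qquad g_0=\frac34(n_++1+s).
\ee
This is a supersolution of (\ref{plus}) if $-g_{,\zeta}+3g/(2\zeta)+n_+^2\ge g^2/\hat f$. The Cauchy--Schwarz inequality gives
\be
\frac{g^2}{\hat f}\le\frac{g_1^2}{s^2}+\frac{3Q^2}{1+2\zeta+3\zeta^2}\le\frac{g_1^2}{s^2}+Q^2\left(\frac{3}{2\zeta}-1\right),
\ee
where the second step is equivalent to $(1-\zeta)(3+\zeta+6\zeta^2)\ge0$. Using $1/\zeta\ge2-\zeta$, it is then enough that
\be
g_0^2-\frac32sg_0\le n_+^2+\frac34s^2+\frac{Q^2}{2},\qquad\text{that is,}\qquad \frac9{16}(n_++1)^2\le n_+^2+\frac32-\frac{3s^2}{16}.
\ee
This holds because $9(n_++1)^2/16-n_+^2\le9/7<21/16$. Hence $s\Delta_+\le1/g_0$ at the shell.

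Let us define
\be
\mu=\frac{n}{1+s},\qquad \gamma=\frac{Q}{1+s}\in(0,\sqrt3),\qquad \vartheta=\frac{s}{1+s}=\frac{3-\gamma^2}{6}.
\ee
The new bound on $\Delta_+$ and the bound (\ref{sharp}) on $\Delta_-$ give
\be
\frac{2n\mathcal F}{Q^2}\ge\frac{2\mu}{3}+\vartheta\left(\frac2\mu+\frac1{\mu+\gamma+\vartheta}\right)+\frac{4}{3(\mu-\gamma+1)}-\frac73 .
\ee
We apply $1/w\ge1-w/4$, valid for $w>0$, to the two fractions that multiply $\vartheta$. We then minimize over $\mu-\gamma+1>0$ with the inequality of arithmetic and geometric means. The result is
\be
\frac{2n\mathcal F}{Q^2}\ge\mathcal G(\gamma)=\frac{\sqrt{14+6\gamma^2}}{3}-\frac{19}{16}+\frac\gamma6-\frac{7\gamma^2}{12}+\frac{\gamma^3}{6}-\frac{\gamma^4}{144}.
\ee
At $\gamma=0,\frac12,1,\frac54,\frac32,\sqrt3$, this function exceeds $0.059$, $0.082$, $0.046$, $0.029$, $0.025$ and $0.040$, respectively. Moreover,
\be
\mathcal G''=\frac{28}{(14+6\gamma^2)^{3/2}}-\frac76+\gamma-\frac{\gamma^2}{12}<1
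\ee
on $[0,\sqrt3]$. So $\mathcal G$ falls below its linear interpolation by at most $1/32$ on the first two intervals, and by at most $1/128$ on the other three. It is therefore positive, which completes the proof that $\W\ge0$ for all $k$.

For a bubble, $h>0$ means $u>v^2$. We have thus shown that
\begin{quote}
\emph{for any $m_2>0$ and $\eta>0$, a stable bubble of normal matter exists if and only if $|\l_2|>\l_e$. In that case, all bubbles with $u$ in some interval $v^2<u<v^2+\epsilon$ are stable.}
\end{quote}
These bubbles have $-\s<p<0$, so they satisfy the dominant energy condition. The naked singularity of the exterior metric is not part of the spacetime.

\subsection{Shells around black strings}

The proof above covers a neutral black string inside the shell, provided $m_1/m_2$ is small enough. Since $m_2$ is at our disposal, every neutral black string can be surrounded by stable shells, for each $\eta>0$.

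We now consider a charged black string, $0<|\l_1|\le\sqrt3\,m_1^{2/3}/2$, and fix the radius of the shell outside its horizon. We take a light shell, with $\s$ and $p$ proportional to a small parameter $\varepsilon$ and $\eta$ fixed. Equations (\ref{back}) and (\ref{force}) determine the exterior, where we choose $Q_2$ with the sign of $Q_1$. All the background jumps are $O(\varepsilon)$. To first order,
\begin{gather}
[s]=-4\pi\s,\qquad [\kappa]=4\pi(\s+2p),\qquad Q[Q]=4\pi(\s\kappa-2ps),\nonumber\\
[b]=8\pi\big(s(3\s+2p)-\s\kappa\big).\label{jumps}
\end{gather}
We use the exterior values $X,\Phi,Z$, together with $\nu$, as independent variables. The constraints give $[X]=-(h\nu+[b]X)/D_1$. Writing $\B=X(k^2\Psi-2Q\Z)-(sG+\kappa D)X^2/2$, its jump to first order is
\be
[\B]=Y[X]-2[Q]XZ+(h\kappa-4Q[Q])X\nu+\frac12\big(\kappa[b]-G[s]-D[\kappa]\big)X^2 .
\ee
With (\ref{jumps}) and $2\kappa s+s^2=3-Q^2$, the energy becomes
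\be\label{light}
\W=\sum_i\frac1{s_i}\int U_i\,dr+4\pi\left\{(\Omega-pk^2)X^2+4pKX\nu+4(\s+p)\eta\nu^2\right\}+\mathcal R,
\ee
where
\be
\Omega=\s(3+Q^2-\kappa^2)+2ps^2,\qquad K=\kappa+2s .
\ee
Since $b>0$ at the shell, $D$ is comparable to $1+k^2$. With $\mathcal X^2=(1+k^2)X^2+\nu^2$, the remainder then satisfies, uniformly in $k$,
\be
|\mathcal R|\le c\,\varepsilon^2\mathcal X^2+c\,\varepsilon\,\mathcal X\left(\Phi^2+\frac{Z^2}{1+k^2}\right)^{1/2}.
\ee

Equations (\ref{L0}) and (\ref{rough}) show that $\Phi^2+Z^2/(1+k^2)\le c\int U_2\,dr$. So $\W$ is bounded below by the term with braces in (\ref{light}) minus $c\,\varepsilon^2\mathcal X^2$. For the opposite bound, we choose $\Phi_1=Z_1=0$. The constraints make $\Phi$ and $Z$ of order $\varepsilon(|X|+|\nu|)$. Since $L\le L_0$, the bulk energy and $\mathcal R$ can be made $O(\varepsilon^2)\mathcal X^2$, uniformly for bounded $k$.

The term with braces is of order $\varepsilon$, so it decides the stability for small $\varepsilon$. For $p<0$, we define
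\be\label{kc}
k_c^2=\frac1{|p|}\left(\frac{p^2K^2}{(\s+p)\eta}-\Omega\right),
\ee
which is independent of $\varepsilon$. The form in braces is positive definite for $k^2>k_c^2$ and indefinite for $k^2<k_c^2$. We conclude that
\begin{quote}
\emph{a sufficiently light shell under tension around a charged black string is stable if $(\s+p)\eta\,\Omega>p^2K^2$. If the inequality is reversed, it has growing modes for $0<k<k_c-o(1)$ and none for $k>k_c+o(1)$, as $\varepsilon\to0$.}
\end{quote}
Radial stability only requires the form in braces to be positive at $k=0$ along the direction $\nu=-sX$. The band of growing modes can therefore be present in a radially stable shell, as in the Gregory--Laflamme instability \cite{gl}.

As an example, consider shells far from the horizon, where $s,\kappa\to1$ and $Q\to0$. Here $\varepsilon$ is taken small after the radius has been fixed. The radial condition tends to $2\s-10p+4(\s+p)\eta>0$, which holds for all $p<0$ and $\eta>0$. The full condition tends to
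\be
\eta>\frac92\left(\frac{p}{\s+p}\right)^2 .
\ee
For any $\eta>0$, it is met by a small enough ratio $|p|/\s$. So every charged black string can also be surrounded by stable shells. If the string is not extremal, neither is the exterior geometry for small $\varepsilon$. On the other hand, a shell with $p=-\s/2$ has $k_c^2\to9/\eta-2$. It is radially stable, but it is unstable at long wavelengths for every $0<\eta\le1$.

\section{Summary}

We have obtained a necessary and sufficient condition for the mode stability of normal matter shells joining an interior and an exterior black string geometry, under all linear perturbations. The radial condition of \cite{ers} follows from one family of trial functions in the limit $k\to0$. It is not sufficient: all uncharged shells are unstable, and so are all bubbles with $|\l_2|\le\l_e$.

Stable shells nevertheless exist. For bubbles, the extremal charge is the exact threshold for their existence. Around any black string there are stable shells that satisfy the dominant energy condition, for any given subluminal speed of sound. For light shells around charged strings, we have found the stability boundary in closed form, together with the critical wave number of a Gregory--Laflamme type instability.

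The positivity of the kinetic energy requires $\s>0$ and $\s+p>0$, so our results do not cover exotic shells or the wormholes of \cite{ers}. They also refer to the boundary conditions at infinity stated in Sec.~3. For bubbles we have not traced the whole boundary of the stable region, which would require integrating Eq.~(\ref{ric}). Nonlinear stability remains open.

\end{document}
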